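# When is a self-similar graph C\*-algebra a partial crossed product?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel and Starling proved that the C\*-algebra of a pseudo-free self-similar graph is a partial crossed product of its diagonal. We replace pseudo-freeness by a condition that is necessary and sufficient for the underlying groupoid to come from a partial action, even up to Morita equivalence. For effective groupoids it is also necessary and sufficient for a diagonal-preserving C\*-isomorphism. We evaluate the condition for Katsura algebras and for self-replicating contracting groups. We then construct a self-similar graph with Hausdorff groupoid whose C\*-algebra is not a partial crossed product of any commutative C\*-algebra.

## 1. Introduction

Let $E$ be a finite graph without sources, $\Sigma$ its infinite path space, and $G$ a countable group or groupoid acting self-similarly on $E$. Let $\mathcal G=\mathcal G_{G,E}$ be the associated étale groupoid and $\mathcal O_{G,E}=C^*(\mathcal G)$. Definitions are recalled in Section 2. Exel and Starling [ES] asked when $\mathcal O_{G,E}$ is a partial crossed product of a commutative C\*-algebra by a group.

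### Known results

The main theorem of [ES] concerns a group acting *pseudo-freely* on a finite graph without sinks or sources. Using work of Milan and Steinberg, it gives a partial action with $\mathcal G\cong\Gamma\ltimes\Sigma$ and $\mathcal O_{G,E}\cong C(\Sigma)\rtimes\Gamma$. Related positive results are due to Lawson and Wallis for Rees categories [LW], Li for graphs and semigroups [Li], and Wu for directed graphs of groups [Wu].

De Castro and Kang [CK] showed that an étale groupoid comes from a partial action exactly when it has a continuous cocycle with trivial kernel. Buss and Kranz [BK] gave the first explicit Hausdorff étale groupoids without such a cocycle. These include Higson–Lafforgue–Skandalis and Alekseev–Finn-Sell groupoids, which are not minimal, and Deaconu–Renault groupoids over connected spaces, which are not ample. Their obstructions concern groupoids rather than abstract C\*-algebras. They also realised every unital UCT Kirchberg algebra by a partial action on the Cantor set.

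To my knowledge, it was not known whether Hausdorffness of $\mathcal G$, which is plainly necessary for $\mathcal G\cong\Gamma\ltimes\Sigma$, is sufficient. Nor was it known whether every $\mathcal O_{G,E}$ is abstractly a partial crossed product of a commutative algebra.

### New results

Write $\xi_{[k]}$ for the prefix of length $k$ of $\xi\in\Sigma$, and put
$$N_\xi=\{g\in G:\ g\alpha=\alpha\text{ and }g|_\alpha\text{ is a unit, for some prefix }\alpha\text{ of }\xi\}.$$
The action is pseudo-free exactly when every $N_\xi$ is trivial.

**Definition.** A subgroupoid $H\subseteq G$ containing all units is *absorbing* if it is closed under restrictions $h\mapsto h|_e$ and, for each $g\in G$, we have $g|_\alpha\in H$ for all sufficiently long $\alpha$. The action is *eventually pseudo-free* if there are an absorbing $H$ and a $k\ge0$ such that $H\cap N_\xi$ depends only on $\xi_{[k]}$.

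**Theorem A.** *The following are equivalent.*

- **(a)** *The action is eventually pseudo-free.*
- **(b)** *$\mathcal G\cong\Gamma\ltimes\Sigma$ for a partial action, with clopen domains, of a countable group $\Gamma$.*
- **(c)** *$\mathcal G$ is Morita equivalent to the groupoid of a global action of a discrete group on a locally compact Hausdorff space.*
- **(d)** *$\mathcal G$ is Morita equivalent to the groupoid of a partial action of a discrete group on such a space.*

*These conditions imply:*

- **(e)** *There are a partial action of a discrete group $\Gamma$ on $\Sigma$ and an isomorphism $\mathcal O_{G,E}\cong C(\Sigma)\rtimes\Gamma$ carrying $C(\Sigma)$ onto $C(\Sigma)$.*

*If $\mathcal G$ is effective, all five conditions are equivalent. If $G$ is finitely generated, (a) is equivalent to:*

- **(a′)** *The map $\xi\mapsto N_\xi$ is locally constant.*

We do not assume that $\mathcal G$ is Hausdorff or amenable, or that the action is faithful. The group in (b) is an explicit HNN extension.

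**Corollary B.**

1. *If $G$ is finite, (a) holds if and only if $\mathcal G$ is Hausdorff.*
2. *For the action defining a Katsura algebra $\mathcal O_{A,B}$, call an edge null if its entry in $B$ is zero. Then (a) fails if and only if there is a path $\beta\alpha$ in which $\beta$ is a cycle without null edges and $\alpha$ contains a null edge.*
3. *Let $G$ be a finitely generated faithful self-similar group on at least two letters.*
   - *If $G$ is self-replicating, (e) holds if and only if the action is pseudo-free.*
   - *If $G$ is contracting, (e) forces $G$ to be virtually nilpotent.*
   - *If $G$ is both, (e) holds if and only if $G$ is virtually nilpotent.*
4. *The groupoid of germs of the Basilica group is minimal, principal, amenable, ample and Hausdorff, but is not Morita equivalent to the groupoid of any partial action.*

Failure of (e) does not exclude an isomorphism that uses a different commutative subalgebra. The next theorem shows that even this can be impossible.

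**Theorem C.** *There is a self-similar action of a countable group on a graph with two vertices, three edges, and no sinks or sources, with the following properties. Its groupoid is Hausdorff and has equal full and reduced C\*-algebras. This algebra is not isomorphic to $C_0(Y)\rtimes\Gamma$ or $C_0(Y)\rtimes_r\Gamma$ for any partial action of a discrete group $\Gamma$ on a locally compact Hausdorff space $Y$.*

Thus Theorem A settles the question of [ES] for groupoids, and for diagonal-preserving isomorphisms in the effective case. For abstract isomorphisms we give a counterexample, not a classification.

## 2. Preliminaries

Let $E=(E^0,E^1,r,d)$ be finite, with $r$ surjective. Paths $\alpha_1\alpha_2\cdots$ satisfy $d(\alpha_i)=r(\alpha_{i+1})$. Write $E^k$ for the paths of length $k$, $Z(\alpha)\subseteq\Sigma$ for the cylinder of $\alpha$, and $T$ for the shift. All cylinders are nonempty.

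Let $G$ be a countable groupoid with unit space $E^0$, range map $r$ and source map $d$. A *self-similar action* assigns to each pair $(g,e)$ with $d(g)=r(e)$ an edge $ge$ with range $r(g)$ and an arrow $g|_e\colon d(e)\to d(ge)$. Units fix edges, and
$$(gh)e=g(he),\qquad (gh)|_e=g|_{he}\,h|_e .$$
The rules $g(e\alpha)=(ge)(g|_e\alpha)$ and $g|_{e\alpha}=(g|_e)|_\alpha$ extend the action to paths. In particular, $(g\xi)_{[n]}=g(\xi_{[n]})$. The action is *pseudo-free* if $ge=e$ and $g|_e\in E^0$ imply $g\in E^0$.

A triple $(K,E,\varphi)$ as in [EP, ES], with $K$ a group, is the special case
$$G=K\ltimes E^0,\qquad (g,r(e))|_e=(\varphi(g,e),d(e)).$$
This groupoid is finitely generated when $K$ is.

Consider quintuples $(\eta,m,g,n,\xi)$ with $\eta,\xi\in\Sigma$, $m,n\ge0$, $g\in G$ and $T^m\eta=g(T^n\xi)$. The *successor* of such a quintuple is
$$(\eta,\ m+1,\ g|_{\xi_{n+1}},\ n+1,\ \xi).$$
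The arrows of $\mathcal G$ are classes of quintuples, two being identified when they have a common iterated successor. The product is
$$[\zeta,l,h,m,\eta]\,[\eta,m,g,n,\xi]=[\zeta,l,hg,n,\xi].$$
The unit space is $\Sigma$. A basis of compact open bisections is given by
$$Z(\alpha,g,\beta)=\{[\alpha(g\omega),|\alpha|,g,|\beta|,\beta\omega]:\omega\in Z(d(\beta))\}.$$
For triples, $C^*(\mathcal G)$ is the universal algebra of [ES], with generators $p_v,s_e,u_g$; see [EP].

Put $[g,\xi]=[g\xi,0,g,0,\xi]$. These arrows form an open subgroupoid $\mathcal R\subseteq\mathcal G$, and $[g,\xi]$ is a unit exactly when $g\in N_\xi$. Let $t_\xi=[\xi,1,d(\xi_1),0,T\xi]$. The definitions give
$$[g|_{\xi_1},T\xi]=t_{g\xi}^{-1}\,[g,\xi]\,t_\xi. \tag{1}$$

We record two standard criteria.

**Hausdorffness.** The groupoid is Hausdorff exactly when its unit space is closed. The unit space meets $Z(\alpha,g,\beta)$ only if $\alpha=\beta$, and then in $\{\beta\omega:g\in N_\omega\}$. So $\mathcal G$ is Hausdorff exactly when every open set $\{\xi:g\in N_\xi\}$ is closed.

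**Effectiveness.** This means that the interior of the isotropy is the unit space. It holds if every vertex is the range of at least two edges and no non-unit $g$ fixes $Z(d(g))$ pointwise. Indeed, if $Z(\alpha,g,\beta)$ consists of isotropy, then $Z(\alpha)=Z(\beta)$. Hence $\alpha=\beta$ and $g$ is a unit.

A *pure cocycle* on an étale groupoid $\mathcal H$ is a continuous homomorphism $c$ to a discrete group $\Gamma$ with $c^{-1}(1)=\mathcal H^{(0)}$. The groupoid of a partial action has the pure cocycle $(\gamma,y)\mapsto\gamma$.

Conversely, a pure cocycle makes the unit space closed, so $\mathcal H$ is Hausdorff. The sets $c^{-1}(\gamma)$ are then bisections defining a partial action, and $x\mapsto(c(x),d(x))$ identifies $\mathcal H$ with $\Gamma\ltimes\mathcal H^{(0)}$ [CK, Theorem 3.9]. The full and reduced C\*-algebras of this groupoid are the corresponding partial crossed products [A2, Li].

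## 3. Necessity

A continuous cocycle over a profinite action of a finitely generated group factors through a finite level. This is familiar from orbit equivalence rigidity [CM, HL], and equicontinuity also underlies one of the obstructions in [BK]. Here equation (1) lets us dispense with finite generation.

**Proposition 3.1.** *If $\mathcal G$ has a pure cocycle, then (a) holds. If $G$ is finitely generated and $\mathcal R$ has a pure cocycle, then (a′) holds.*

*Proof.* Let $c$ be a pure cocycle on $\mathcal R$, and define
$$H_n=\{g\in G:\ c[g,\xi]\text{ depends only on }\xi_{[n]},\text{ for }\xi\in Z(d(g))\}.$$
Since $(g\xi)_{[n]}=g(\xi_{[n]})$, the identities
$$c[gh,\xi]=c[g,h\xi]\,c[h,\xi],\qquad c[g^{-1},\xi]=c[g,g^{-1}\xi]^{-1}$$
show that $H_n$ is a subgroupoid. It contains all units. The $H_n$ increase, and their union is $G$ by continuity and compactness.

By purity, $g\in N_\xi$ if and only if $c[g,\xi]=1$. Hence $H_n\cap N_\xi$ depends only on $\xi_{[n]}$. If $G$ is finitely generated, then $G=H_n$ for some $n$, which proves (a′).

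Now let $G$ be arbitrary, and suppose that $c$ is defined on all of $\mathcal G$. Choose $k$ such that $c(t_\xi)$ depends only on $\xi_{[k]}$. By (1),
$$c[g|_e,\xi]=c(t_{g(e\xi)})^{-1}\,c[g,e\xi]\,c(t_{e\xi}).$$
If $n\ge k$ and $g\in H_{n+1}$, the right side depends only on $(e\xi)_{[n+1]}=e\xi_{[n]}$. Thus $g|_e\in H_n$.

Taking $n=k$ shows that $H_k$ is closed under restriction. Iterating shows that $g|_\alpha\in H_k$ whenever $g\in H_n$ and $|\alpha|\ge n-k$. So $H_k$ is absorbing, and (a) holds. ∎

## 4. Sufficiency

We first change both the graph and the acting groupoid. This is why we work with groupoid actions even when the original $G$ is a group.

**Proposition 4.1.** *If (a) holds, then $\mathcal G_{G,E}\cong\mathcal G_{G',E'}$ for a pseudo-free action of a countable groupoid $G'$ on a finite graph $E'$ without sources.*

*Proof.* Take $H$ and $k$ as in the definition. We may assume $k\ge1$. Every quintuple has an iterated successor whose middle entry lies in $H$, and all later successors have the same property. We may therefore describe $\mathcal G$ using only such quintuples.

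For $h\in H$ and $\mu\in E^k$ with $d(h)=r(\mu)$, put
$$U(h,\mu)=\{[h,\xi]:\xi\in Z(\mu)\}.$$
*Any two of these bisections are equal or disjoint.* Indeed, if $U(h,\mu)$ meets $U(h',\mu')$, then $\mu=\mu'$ and $h^{-1}h'\in H\cap N_\xi$ for some $\xi\in Z(\mu)$. By hypothesis this then holds for every $\xi\in Z(\mu)$.

These bisections form a countable groupoid $G'$ with unit space $E^k$. Here $U(h,\mu)$ goes from $\mu$ to $h\mu$, and $U(h',h\mu)U(h,\mu)=U(h'h,\mu)$.

Let $E'$ have vertex set $E^k$ and edge set $E^{k+1}$, with
$$r'(\epsilon)=\epsilon_1\cdots\epsilon_k,\qquad d'(\epsilon)=\epsilon_2\cdots\epsilon_{k+1}.$$
It has no sources. Define
$$U(h,r'\epsilon)\,\epsilon=h\epsilon,\qquad U(h,r'\epsilon)|_\epsilon=U(h|_{\epsilon_1},d'\epsilon).$$

To see that this is well defined, suppose $U(h,r'\epsilon)=U(h',r'\epsilon)$ and choose $\xi\in Z(\epsilon)$. Then $[h,\xi]=[h',\xi]$, so $h\xi=h'\xi$ and $h\epsilon=h'\epsilon$. By (1), the two proposed restrictions share an arrow, so they are equal. The axioms for a self-similar action are inherited from $H$.

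The new action is pseudo-free. Suppose that $h\epsilon=\epsilon$ and that $U(h|_{\epsilon_1},d'\epsilon)$ is a unit. For $\xi\in Z(\epsilon)$ we get $h\xi=\xi$, and (1) shows that $[h,\xi]$ is a unit. Thus $U(h,r'\epsilon)$ meets the unit bisection $Z(r'\epsilon)$, and so equals it.

It remains to compare the groupoids. Define $\xi'_i=\xi_i\cdots\xi_{i+k}$. The map $\xi\mapsto\xi'$ is a homeomorphism of path spaces. It commutes with the shifts and satisfies $(h\xi)'=U(h,\xi_{[k]})\xi'$. The assignment
$$(\eta,m,h,n,\xi)\longmapsto\bigl(\eta',m,U(h,(T^n\xi)_{[k]}),n,\xi'\bigr)$$
is surjective and respects successors and products. It therefore induces a surjective homomorphism $\Phi\colon\mathcal G_{G,E}\to\mathcal G_{G',E'}$.

Suppose two arrows have the same image. After passing to successors, their image quintuples coincide. The original quintuples then differ only in their middle entries $h,h'$, and $[h,T^n\xi]=[h',T^n\xi]$. So $h$ and $h'$ have the same restriction along some prefix of $T^n\xi$, and the two arrows are equal.

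Finally, for $|\mu|=k$, the part of $Z(\alpha,h,\beta)$ with source $Z(\beta\mu)$ is mapped onto a basic bisection, compatibly with the source maps. Thus $\Phi$ is a bijective local homeomorphism. ∎

The next construction follows the Bass–Serre approach of [LW, Wu]. We give a direct proof, which also shows that the domains are clopen.

**Proposition 4.2.** *Every pseudo-free action satisfies (b).*

*Proof.* Choose a base vertex in each $G$-orbit of $E^0$. For each vertex $v$, choose an arrow $b_v$ from its base vertex to $v$. Let $\Gamma_0$ be the free product of the isotropy groups at the base vertices and the free group on symbols $x_v$, $v\in E^0$. Then
$$\lambda(g)=x_{r(g)}\,\bigl(b_{r(g)}^{-1}\,g\,b_{d(g)}\bigr)\,x_{d(g)}^{-1}$$
defines a homomorphism $G\to\Gamma_0$ that sends only units to $1$.

Choose a set $R$ of representatives for the $G$-orbits in $E^1$. For $e\in R$, let $G_e=\{h:he=e\}$. The homomorphism $h\mapsto h|_e$ is injective on $G_e$ by pseudo-freeness. We can therefore form the multiple HNN extension
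$$\Gamma=\bigl\langle \Gamma_0,\ \tau_e\ (e\in R)\ \bigm|\ \lambda(h)\tau_e=\tau_e\lambda(h|_e)\ \ (h\in G_e)\bigr\rangle .$$
For an edge $f=ae$ with $e\in R$, put $\tau_f=\lambda(a)\tau_e\lambda(a|_e)^{-1}$. The relations make this independent of $a$. It follows that
$$\lambda(g)\tau_f=\tau_{gf}\lambda(g|_f).$$
Consequently the formula
$$c[\eta,m,g,n,\xi]=\tau_{\eta_1}\cdots\tau_{\eta_m}\,\lambda(g)\,\tau_{\xi_n}^{-1}\cdots\tau_{\xi_1}^{-1} \tag{2}$$
is unchanged on passing to a successor. It defines a homomorphism that is constant on each basic bisection.

Represent an arrow $x$ by a quintuple with $m+n$ minimal. We claim that (2), written in terms of $\Gamma_0$ and the stable letters, is a reduced HNN word. All positive stable letters precede all negative ones, so a reduction could occur only in the middle. It would require $m,n\ge1$, $\eta_m=ae$ and $\xi_n=be$ for one $e\in R$, and
$$\lambda\bigl((a|_e)^{-1}g\,b|_e\bigr)=\lambda(h|_e)\quad\text{for some }h\in G_e.$$
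Since $\lambda$ is injective on isotropy groups, $g'=ahb^{-1}$ would satisfy $g'\xi_n=\eta_m$ and $g'|_{\xi_n}=g$. Then $(\eta,m-1,g',n-1,\xi)$ would represent $x$, contradicting minimality.

By Britton's lemma, all reduced words for $\gamma\in\Gamma$ have the same number $L(\gamma)$ of stable letters [LyS, IV.2]. Thus $m+n=L(c(x))$. If $c(x)=1$, then $m=n=0$ and $\lambda(g)=1$, so $x$ is a unit. Hence $c$ is pure.

If $c(x)=\gamma$, then $c$ equals $\gamma$ on $Z(\eta_{[m]},g,\xi_{[n]})$, and $n\le L(\gamma)$. The domain of $\gamma$ is therefore a union of cylinders of bounded length, so it is clopen. ∎

## 5. Completion of the proof of Theorem A

**Lemma 5.1.** *Let $\mathcal H$ be an étale groupoid with compact, totally disconnected Hausdorff unit space. If $\mathcal H$ is Morita equivalent to an étale groupoid $\mathcal L$ with a pure cocycle $c$, then $\mathcal H$ has a pure cocycle.*

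*Proof.* Let $W$ be an equivalence bibundle. Its anchor maps $p\colon W\to\mathcal H^{(0)}$ and $q\colon W\to\mathcal L^{(0)}$ are surjective local homeomorphisms. Choose a finite clopen partition $\{V_i\}$ of $\mathcal H^{(0)}$ and a continuous section $s$ of $p$ such that $q\circ s$ is injective on each $V_i$. Let $\iota$ be the function equal to $i$ on $V_i$.

The equation $x\cdot s(d(x))=s(r(x))\cdot\Phi(x)$ defines a continuous homomorphism $\Phi\colon\mathcal H\to\mathcal L$. Put
$$\tilde c(x)=\bigl(c(\Phi(x)),\ \iota(r(x))-\iota(d(x))\bigr)\in\Gamma\times\mathbb Z .$$
If $\tilde c(x)$ is trivial, then $\Phi(x)$ is a unit, so $qs(r(x))=qs(d(x))$. Both endpoints of $x$ lie in one $V_i$, so they coincide. Thus $x$ fixes $s(d(x))$, and freeness of the action makes $x$ a unit. ∎

The next argument adapts Renault's reconstruction method [R]. It does not assume that $\mathcal G$ is Hausdorff or that the algebras are reduced.

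**Lemma 5.2.** *If $\mathcal G$ is effective and (e) holds, then $\mathcal G$ has a pure cocycle.*

*Proof.* Conjugating the partial action by a homeomorphism, we may identify $\mathcal O_{G,E}$ with $C(\Sigma)\rtimes\Gamma$ by a map that is the identity on $C(\Sigma)$. The regular representations give a contractive coefficient map $j\colon\mathcal O_{G,E}\to C_0(\Gamma\ltimes\Sigma)$. It turns products into convolutions and respects the involution. The algebra is densely spanned by the partial isometries $v_U=1_U$, where $U$ is a compact open bisection of $\mathcal G$.

For each basic bisection, remove from $\Sigma$ the boundary of its closed set of fixed points. By Baire's theorem the remaining set $\Omega$ is dense. By effectiveness, $\mathcal G$ has trivial isotropy at every point of $\Omega$.

Fix $\xi\in\Omega$ and put $P_n=1_{Z(\xi_{[n]})}$. For large $n$, the element $P_nv_UP_n$ equals $P_n$ if $U$ contains the unit $\xi$, and equals $0$ otherwise. By density, every $a\in\mathcal O_{G,E}$ satisfies
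$$\operatorname{dist}(P_naP_n,\mathbb CP_n)\to0.$$
Suppose some $\gamma\ne1$ fixes $\xi$, and take $a=f\delta_\gamma$ with $f(\xi)=1$. Then $j(P_naP_n-zP_n)(\gamma,\xi)=1$ for all $n$ and all $z\in\mathbb C$, a contradiction. So points of $\Omega$ also have trivial stabiliser in $\Gamma$.

For clopen $V\subseteq d(U)$ we have $v_U1_V=1_{U\cdot V}v_U$, and also $v_U=v_U1_{d(U)}$. Hence
$$j(v_U)(\gamma,\xi)\ne0\quad\Longrightarrow\quad \xi\in d(U)\ \text{ and }\ \gamma\xi=U\cdot\xi. \tag{3}$$
For $\xi\in d(U)$, at least one such $\gamma$ exists, because
$$\sum_\gamma|j(v_U)(\gamma,\xi)|^2=(v_U^*v_U)(\xi)=1.$$
If there were two, both coefficients would be nonzero at a nearby point of $\Omega$. By (3), that point would have a nontrivial stabiliser. So $\gamma$ is unique, and it is locally constant in $\xi$.

For $x\in U$ with source $\xi$, define $c(x)=\gamma$. This is independent of $U$, because two bisections containing $x$ agree over a clopen neighbourhood of $\xi$. The identity $j(v_{UV})=j(v_U)*j(v_V)$ makes $c$ a homomorphism. By (3), its kernel is an open subset of the isotropy. Effectiveness makes $c$ pure. ∎

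**Proof of Theorem A.** Propositions 4.1 and 4.2 give (a)⇒(b).

A partial action with clopen domains on $\Sigma$ has closed graph. Its enveloping global action therefore acts on a locally compact Hausdorff space, in which $\Sigma$ is an open set meeting every orbit [A1]. This gives (b)⇒(c).

The implication (c)⇒(d) is trivial. Lemma 5.1 and Proposition 3.1 give (d)⇒(a).

Taking C\*-algebras gives (b)⇒(e). In the effective case, Lemma 5.2 and Proposition 3.1 give (e)⇒(a).

Finally, (a′) implies (a) by compactness, with $H=G$. For finitely generated $G$, Proposition 3.1 gives (b)⇒(a′). ∎

**Example 5.3 (every level $k$ occurs).** Fix $k\ge1$ and take the alphabet $\{0,1,2\}$. For $1\le i\le k$, let $a_i$ interchange $0$ and $1$ at positions $i,i+k,i+2k,\dots$, stopping at the first of these positions that contains a $2$. These maps generate a faithful self-similar group $(\mathbb Z/2)^k$, and
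$$N_\xi=\langle a_i:\xi_i=2\rangle .$$
So (a) holds at level $k$, although the action is not pseudo-free. Since $a_i|_{0^k}=a_i$, there is no proper absorbing subgroup, and no smaller level works.

**Example 5.4 (absorbing subgroupoids are needed).** Let $G$ be the group of all finitary automorphisms of the binary tree. The trivial subgroup is absorbing, so (a) holds. But $G$ has nontrivial elements supported in arbitrarily small cylinders, so (a′) fails.

## 6. Proof of Corollary B

**(1)** For finite $G$, condition (a′) says exactly that every set $\{\xi:g\in N_\xi\}$ is clopen. This is the Hausdorff criterion of Section 2.

**(2)** Let $A,B$ be square integer matrices. Assume that $A$ is nonnegative with no zero row, and that $B_{ij}=0$ whenever $A_{ij}=0$. The graph has edges $e_{i,j,n}$ with range $i$ and source $j$, for $0\le n<A_{ij}$. As in [EP], the group $\mathbb Z$ acts by
$$m\cdot e_{i,j,n}=e_{i,j,n'},\qquad m|_{e_{i,j,n}}=m',\qquad\text{where }\ mB_{ij}+n=m'A_{ij}+n'.$$
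When $m$ fixes this edge, its restriction is $mB_{ij}/A_{ij}$. Thus $N_\xi=0$ if $\xi$ has no null edge. If the first null edge is $\xi_n$, then $N_\xi$ is the stabiliser of $\xi_{[n]}$, a nonzero subgroup of $\mathbb Z$.

Suppose a path $\beta\alpha$ as in the statement exists. Then the paths $\beta^n\alpha\omega$ have nonzero $N$ and converge to $\beta^\infty$, which has $N=0$. So (a′) fails. If no such path exists, the first null edge of any path occurs, if at all, within its first $|E^0|$ positions. So (a′) holds.

For a concrete example, take
$$A=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
If the first null edge is $\xi_n$, then $N_\xi=2^{n-1}\mathbb Z$. Hence each set $\{\xi:m\in N_\xi\}$ is clopen, and $\mathcal G$ is Hausdorff. It is effective because $\mathbb Z$ acts as the binary odometer on the loops at each vertex. Yet (a), and hence (e), fails. So Hausdorffness cannot replace pseudo-freeness in [ES], even for the group $\mathbb Z$.

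**(3)** Let $X$ be the alphabet. The groupoid is effective, so (e) is equivalent to (a′).

Self-replicating means that $G$ is transitive on $X$ and that restriction maps each stabiliser $G_x$ onto $G$. Restriction then maps $G_\mu$ onto $G$ for every word $\mu$. Suppose that $N_\xi$ depends only on $\xi_{[k]}$, and fix $\mu\in X^k$. Given $g\in N_\xi$, choose $h\in G_\mu$ with $h|_\mu=g$. Then $h\in N_{\mu\xi}=N_{\mu\eta}$ for every $\eta$. So $g$ fixes every $\eta$, and $g=1$. Thus (a′) implies pseudo-freeness. The converse is immediate.

Contracting means that there is a finite set $\mathcal N$ containing all sufficiently deep restrictions of each element. Choose a finite symmetric generating set $S\supseteq\mathcal N\cup\{1\}$. Choose $p$ such that all restrictions of $S^2$ at level $p$ lie in $S$. By induction, all restrictions of $S^{2^n}$ at level $np$ lie in $S$.

Under (a′), there are finitely many points $\xi^1,\dots,\xi^M$ with
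$$\bigcap_iN_{\xi^i}=\bigcap_\xi N_\xi=\{1\}.$$
An element $g$ is then determined by the arrows $[g,\xi^i]$. It is therefore determined by its images and restrictions on the prefixes $\xi^i_{[np]}$. This gives
$$|S^{2^n}|\le\bigl(|S|\,|X|^{np}\bigr)^M.$$
So $G$ has polynomial growth, and is virtually nilpotent by Gromov's theorem [G].

Conversely, let $G$ be self-replicating and virtually nilpotent. The surjection $G_x\to G$ has a finite kernel $C_x$, because both groups have the same Hirsch length. The kernel of $G_{x^n}\to G$ has order $|C_x|^n$. Finite subgroups of a finitely generated virtually nilpotent group have bounded order. Hence $C_x=1$ for every $x$, which is pseudo-freeness.

**(4)** The Basilica group is generated by
$$a(0\omega)=1\omega,\quad a(1\omega)=0\,b(\omega),\quad b(0\omega)=0\omega,\quad b(1\omega)=1\,a(\omega).$$
It is self-replicating, has exponential growth, and is contracting with $\mathcal N=\{1,a^{\pm1},b^{\pm1},ab^{-1},ba^{-1}\}$ [GZ, N1]. Its groupoid of germs is $\mathcal R$. This is minimal because the action is transitive on every level. It is amenable because it is open in $\mathcal G$, which is amenable by [N2, Theorem 5.6].

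Suppose $g$ fixes $\xi$. A deep restriction of $g$ along $\xi$ lies in $\mathcal N$ and fixes a letter, so it is $1$ or $b^{\pm1}$. The next restriction is $1$ or $a^{\pm1}$. It also fixes a letter, so it is $1$. Thus $g\in N_\xi$.

It follows that $\mathcal R$ is principal. Also $\{\xi:g\in N_\xi\}$ is the closed fixed set of $g$, so $\mathcal R$ is Hausdorff. Exponential growth and part (3) show that (a′) fails. Proposition 3.1 and Lemma 5.1 complete the proof. ∎

## 7. Proof of Theorem C

We use the following published results.

- **(F1)** For a finitely generated free group, the unitary representations with finite image determine the norm of its full C\*-algebra (Lubotzky–Shalom [LuS]).
- **(F2)** The factor $L(\mathbb F_2)$ has no diffuse abelian von Neumann subalgebra whose unitary normaliser generates the factor (Voiculescu [V]).
- **(F3)** For a countable free group, $K_1$ of the full C\*-algebra is free abelian on the classes of the free generators (Cuntz [C], with continuity of $K_1$ for infinite rank).
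- **(F4)** Every continuous map from a compact connected abelian group to $\mathbb T$ is homotopic to a character (van Kampen [vK]).
- **(F5)** A Hausdorff étale groupoid is amenable exactly when its reduced C\*-algebra is nuclear. In that case its full and reduced algebras agree [BO, §5.6].

We also use the standard short exact sequence of full groupoid C\*-algebras associated with an open invariant set of units.

### 7.1. The example

The construction adapts Willett's use of (F1) in [Wi] to the self-similar setting.

Let $F$ be the free group on symbols $a_{i,j}$ with $i\ge1$ and $j\in\mathbb Z$. Let $\psi$ be the automorphism $a_{i,j}\mapsto a_{i,j+1}$. For $n\ge1$, let $F^{(n)}$ be generated by the $a_{i,j}$ with $i\le n$ and $|j|\le n/2$. Let $Q_n$ be the finite quotient of $F^{(n)}$ by the intersection of its normal subgroups of index at most $n$. Define $q_n\colon F\to Q_n$ by killing the other generators.

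Any homomorphism from $F$ to a finite group that kills all but finitely many generators factors through $q_n$ for all large $n$. By (F1) and density,
$$\|q_n(z)\|_{C^*(Q_n)}\longrightarrow\|z\|\qquad(z\in C^*(F)). \tag{4}$$
In particular, if $1\ne a\in F$, then $q_n(a)\ne1$ for all large $n$.

Let $Q=\bigoplus_nQ_n$, a locally finite group. Define
$$q\colon F\to Q,\qquad q(a)=\bigl(q_n\psi^{-n}(a)\bigr)_n.$$
This lands in the direct sum because $q_n(a_{i,j-n})=1$ for $n>2j$. The $n$th coordinate of $q\psi^n$ is $q_n$.

Let $E$ have vertices $v,w$, a loop $e$ at $v$, a loop $\ell$ at $w$, and an edge $f$ with $r(f)=v$ and $d(f)=w$. Let $K=F\times Q$ act trivially on $E$, with
$$\varphi((a,b),e)=(\psi(a),1),\qquad \varphi((a,b),f)=(1,q(a)),\qquad \varphi((a,b),\ell)=(1,b).$$
These are endomorphisms of $K$, so $(K,E,\varphi)$ is a self-similar graph in the sense of [ES]. Write $\mathcal G$ and $\mathcal O$ for its groupoid and its algebra.

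The space $\Sigma$ consists of the invariant point $e^\infty$ and one infinite orbit of isolated points, namely $\ell^\infty$ and the $e^nf\ell^\infty$ for $n\ge0$.

For $g=(a,b)$ based at $v$, the set $\{\xi:g\in N_\xi\}$ is all of $Z(v)$ if $a=1$. Otherwise it is the finite set $\{e^nf\ell^\infty:q\psi^n(a)=1\}$. Since $Z(w)$ is a single point, $\mathcal G$ is Hausdorff.

The isotropy group at $\ell^\infty$ is $Q\times\mathbb Z$, via $[\ell^\infty,m,(a,b),n,\ell^\infty]\mapsto(b,m-n)$. The isotropy group at $e^\infty$ is
$$\Pi=\langle F,t\mid t^{-1}at=\psi(a)\ \ (a\in F)\rangle,$$
via $[e^\infty,m,(a,b),n,e^\infty]\mapsto t^mat^{-n}$. The group $\Pi$ is free on $t,a_{1,0},a_{2,0},\dots$. We obtain an exact sequence
$$0\to I\to\mathcal O\xrightarrow{\ \pi\ }C^*(\Pi)\to0,\qquad I\cong\mathbb K\otimes C^*(Q\times\mathbb Z),$$
where $\mathbb K$ denotes the compact operators on the $\ell^2$-space of the infinite orbit.

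Let $P_n\in I$ be the indicator function of $e^nf\ell^\infty$. The element $S=s_e+p_w$ satisfies
$$S^*S=1,\qquad 1-SS^*=P_0,\qquad\pi(S)=t. \tag{5}$$

**Lemma 7.1.** *The ideal $I$ is essential, and $\mathcal O=C_r^*(\mathcal G)$.*

*Proof.* The annihilator $I^\perp$ is invariant under the gauge action defined by the cocycle $m-n$. The map $\pi$ is injective on $I^\perp$. It intertwines the gauge action with the dual action on $C^*(\Pi)=C^*(F)\rtimes\mathbb Z$. If $I^\perp\ne0$, averaging a nonzero positive element gives
$$0\ne z\in C^*(F)\cap\pi(I^\perp).$$

Let $u\colon C^*(F)\to\mathcal O$ send $a$ to $u_{(a,1)}$. Since $\pi(u(z))=z$, we have $u(z)\in I+I^\perp$. Hence $\|u(z)P_n\|\to0$.

On the other hand, $P_n$ commutes with $u(F)$. Under $P_n\mathcal OP_n\cong C^*(Q\times\mathbb Z)$, the element $u(z)P_n$ corresponds to $q\psi^n(z)$. Thus $\|u(z)P_n\|\ge\|q_n(z)\|$, contradicting (4). So $I$ is essential.

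The regular representation is injective on $I$ because $Q\times\mathbb Z$ is amenable. It is therefore injective on $\mathcal O$. ∎

### 7.2. Regular commutative subalgebras of the quotient

A *normaliser* of a subalgebra $D$ is an element $x$ with $xDx^*\cup x^*Dx\subseteq D$.

**Lemma 7.2.** *Let $D\subseteq C^*(\Pi)$ be a commutative C\*-subalgebra containing $1$, whose normalisers span a dense subspace. Then $D=\mathbb C1$.*

*Proof.* We first embed $C^*(\Pi)$ as a weakly dense subalgebra of $M=L(\mathbb F_2)$.

Choose nonzero orthogonal projections $z_1,z_2,\dots\in M$ with sum $1$, and put $Z_m=z_1+\dots+z_m$. Each $z_nMz_n$ contains a unital copy of every finite-dimensional C\*-algebra. Since $\Pi\cong F$, equation (4) gives unital homomorphisms $\rho_n\colon C^*(\Pi)\to z_nMz_n$ with $\|\rho_n(x)\|\to\|x\|$ for all $x$.

Choose self-adjoint $h_0,h_1\in M$ such that $\exp(ih_0)$ and $\exp(ih_1)$ generate $M$. List the free generators of $\Pi$ as $g_1,g_2,\dots$, and define unitaries
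$$\rho(g_m)=Z_m\exp\bigl(iZ_mh_{m\bmod2}Z_m\bigr)+\sum_{n>m}\rho_n(g_m).$$
For $x\in C^*(g_1,\dots,g_m)$ and $n>m$, we have $z_n\rho(x)=\rho_n(x)$. So $\rho$ is isometric. The unitaries $\rho(g_{2m})$ and $\rho(g_{2m+1})$ converge strongly to $\exp(ih_0)$ and $\exp(ih_1)$. So the image of $\rho$ is weakly dense. Identify $C^*(\Pi)$ with this image, and put $\mathcal A=D''$.

Next we show that the unitary normaliser of $\mathcal A$ generates $M$. Let $x=V|x|$ be the polar decomposition of a normaliser of $D$. Since $x^*x,xx^*\in D$, the partial isometry $V$ normalises $\mathcal A$. It implements a trace-preserving isomorphism $\theta\colon\mathcal AV^*V\to\mathcal AVV^*$.

Choose a maximal orthogonal family $(r_j)_{j\ge1}$ of nonzero projections in $\mathcal AV^*V$ with $r_j\theta(r_j)=0$. Put $r_0=V^*V-\sum_{j\ge1} r_j$. For a projection $r\in\mathcal Ar_0$, the projection $r(1-\theta(r))$ is orthogonal to its image under $\theta$. It is therefore zero by maximality. Equality of traces gives $\theta(r)=r$.

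It follows that
$$Vr_0+1-r_0\qquad\text{and}\qquad Vr_j+r_jV^*+1-r_j-\theta(r_j)\quad(j\ge1)$$
are unitaries normalising $\mathcal A$. Together with $\mathcal A$, they generate a von Neumann algebra containing $V$ and $x$. This proves the assertion.

By (F2), $\mathcal A$ has a minimal projection. The sum of its distinct conjugates under the unitary normaliser is central in $M$, so it equals $1$. These conjugates have equal trace, so there are finitely many. Thus $\mathcal A$, and hence $D$, is finite-dimensional.

Finally, $C^*(\Pi)$ has no nontrivial projections, by the argument of [Ch]. Write $g_m=\exp(ik_m)$ with $k_m\in M$ self-adjoint. The maps $g_m\mapsto\exp(isk_m)$, for $0\le s\le1$, give a point-norm continuous path from the trivial character to the inclusion. Every projection is therefore joined through projections to $0$ or $1$, and so equals $0$ or $1$. Hence $D=\mathbb C1$. ∎

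### 7.3. No partial crossed product decomposition

Suppose that $\mathcal O$ is the full or reduced crossed product of a partial action of $\Gamma$ on $Y$. The subalgebra $C_0(Y)$ contains an approximate unit of the unital algebra $\mathcal O$, so $Y$ is compact.

**Step 1: a fixed point.** The monomials $h\delta_\gamma$ normalise $C(Y)$ and span a dense subspace. By Lemma 7.2, $\pi(C(Y))=\mathbb C1$. So there is $y\in Y$ with $\pi(h)=h(y)1$ for all $h\in C(Y)$.

If $\gamma y$ were defined and different from $y$, there would be a monomial $x$ with $(x^*x)(y)=1$ and $(xx^*)(y)=0$. Then $\pi(x)$ would be both an isometry and zero. Hence $\{y\}$ is invariant.

Let $\Lambda\le\Gamma$ be the stabiliser of $y$, and put $J=C_0(Y\setminus\{y\})\rtimes\Gamma$. We have an exact sequence
$$0\to J\to C(Y)\rtimes\Gamma\to C^*(\Lambda)\to0.$$
The map $C(Y)\rtimes\Gamma\to\mathcal O\to C^*(\Pi)$ kills $J$. It therefore induces a surjection
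$$\bar\pi\colon C^*(\Lambda)\to C^*(\Pi).$$
Since $C^*(\Pi)$ is not nuclear, $\Lambda$ is not amenable.

**Step 2: the reduced case is impossible.** Suppose $\mathcal O=C(Y)\rtimes_r\Gamma$. Let $\chi$ be $\pi$ followed by the trivial character of $\Pi$.

Fix a finite set $\Delta\subseteq\Lambda$. For each $\gamma\in\Delta$, choose a monomial $x_\gamma=h_\gamma\delta_\gamma$ with $0\le h_\gamma\le1$ and $h_\gamma(y)=1$. Then $|\chi(x_\gamma)|^2=\chi(x_\gamma x_\gamma^*)=1$. The element
$$x=\sum_{\gamma\in\Delta}\overline{\chi(x_\gamma)}\,x_\gamma$$
satisfies $\chi(x)=|\Delta|$.

Each regular representation acts on the $\ell^2$-space of a subset of $\Gamma$. There the matrix entries of $x$ are dominated in absolute value by those of $\sum_{\gamma\in\Delta}\lambda_\Gamma(\gamma)$, where $\lambda_\Gamma$ is the left regular representation. Therefore
$$|\Delta|\le\|x\|\le\Bigl\|\sum_{\gamma\in\Delta}\lambda_\Gamma(\gamma)\Bigr\|=\Bigl\|\sum_{\gamma\in\Delta}\lambda_\Lambda(\gamma)\Bigr\|.$$
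By Kesten's criterion [BO, Theorem 2.6.8], $\Lambda$ is amenable. This contradicts Step 1.

From now on, $\mathcal O=C(Y)\rtimes\Gamma$. Thus $J\subseteq I$.

**Step 3: $J=I$.** Every character of $\mathcal O$ kills the stable ideal $I$. Hence every character of $C^*(\Lambda)=\mathcal O/J$ factors through $\bar\pi$. It follows that $\bar\pi$ induces a homeomorphism
$$\operatorname{Hom}(\Pi,\mathbb T)\cong\operatorname{Hom}(\Lambda,\mathbb T).$$
The left side is $\mathbb T^{\mathbb N}$, so the right side is a compact connected abelian group. Its characters are the evaluations at elements of $\Lambda$. By (F4), there is $\gamma\in\Lambda$ such that
$$\chi\mapsto\chi(\bar\pi(\gamma))\qquad\text{and}\qquad\chi\mapsto\chi(t)$$
are homotopic maps $\operatorname{Hom}(\Pi,\mathbb T)\to\mathbb T$.

Consider the homomorphism to homotopy classes
$$K_1(C^*(\Pi))\to[\mathbb T^{\mathbb N},\mathbb T],\qquad [U]\mapsto[\chi\mapsto\det\chi(U)].$$
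It sends the classes of the free generators to the coordinate functions. These are independent, so the map is injective by (F3). Therefore $[t]=[\bar\pi(\gamma)]$ in $K_1(C^*(\Pi))$.

The index map of
$$0\to I/J\to C^*(\Lambda)\to C^*(\Pi)\to0$$
thus vanishes on $[t]$. By (5), the image of $P_0$ has class zero in $K_0(I/J)$.

Now $I/J\cong\mathbb K\otimes C$ for a quotient $C$ of $C^*(Q\times\mathbb Z)$, and this class corresponds to $[1_C]$. If $C\ne0$, the amenable group $Q\times\mathbb Z$ fixes a state of $C$ under conjugation. That state is a trace, so $[1_C]\ne0$. Hence $C=0$ and $J=I$.

**Step 4: the full case is impossible.** The algebra $J=I$ is nuclear, and so is its quotient $C_0(Y\setminus\{y\})\rtimes_r\Gamma$. By (F5), these two algebras agree. The map $\mathcal O\to C(Y)\rtimes_r\Gamma$ is therefore injective on $I$. Since $I$ is essential, the map is an isomorphism. This contradicts Step 2 and proves Theorem C. ∎
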